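# Sharp upper bounds on superpartner masses in minimal $N=2$ supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $N=2$ supersymmetry is restored above the superpartner masses, gauge coupling unification limits how heavy the superpartners can be. The known limit, $4.5\times10^9$ GeV, is a one-loop result for a degenerate spectrum. We show that it can be exceeded, and replace it by a two-loop bound on the lightest new state, $m_{susy}\le(2.8\pm0.2)\times10^{10}$ GeV, which is attained. This bound allows arbitrary gaugino, higgsino and heavy Higgs masses, sfermion masses subject only to an ordering, and any hypercharge normalization $\kappa\ge5/3$. At one loop we also find the best possible bounds when the $N=2$ partners are split or vector-like doublets and triplets are added. If the two Higgs doublets form a single hypermultiplet, which is the smallest $N=2$ Higgs sector, the two-loop bound on a degenerate spectrum falls to $9.4\times10^5$ GeV for central inputs.

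---

The minimal supersymmetric standard model (MSSM) does not predict the masses of its superpartners. In this letter we bound them from above under two conditions: the theory becomes $N=2$ supersymmetric at a scale $m_2$, and its gauge couplings meet at a scale $M_X$. We allow the spectrum to be split. Thus $m_{susy}$ denotes the smallest mass among the gauge-charged states that the MSSM adds to the Standard Model (SM), including the second Higgs doublet $A$. For a degenerate spectrum this is the usual common scale. The hierarchy is $M_X\ge m_2\ge m_{susy}>m_Z$.

Antoniadis, Ellis and Leontaris (AEL) [1] studied unification in this chain with $m_{susy}=m_Z$. Brahmachari [2] let $m_{susy}$ vary and found $m_{susy}<4.5\times10^9$ GeV at one loop. He examined three sample splittings of the wino and gluino, and left aside two-loop running, the thresholds at $m_2$ and extra matter. We know of no later improvement of his bound.

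Related bounds use proton decay. They were obtained for the MSSM in [3], and for a theory with light adjoints by Hall and Nomura [4], who find superpartners below about $2\times10^{11}$ GeV. We use neither proton decay nor the Higgs mass. The idea of forming linear combinations of inverse couplings goes back at least to Hisano, Murayama and Yanagida [5], and threshold sum rules are familiar in the MSSM [3,6]. Our step is to choose combinations that run monotonically for every spectrum in a given class, so that the individual masses need not be known.

In the $N=2$ theory the perturbative beta functions stop at one loop [7]. A two-loop analysis therefore needs new terms only below $m_2$. We combine two-loop running with one-loop matching, under which the couplings are continuous when each scalar or fermion is removed at its own mass [8]. Unification is imposed in the $\overline{\rm DR}$ scheme, where [9]

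$$\alpha_i^{-1}\big|_{\overline{\rm DR}}=\alpha_i^{-1}\big|_{\overline{\rm MS}}-\frac{C^A_i}{12\pi},\qquad C^A=(0,2,3).\tag{1}$$

This constant shift does not change the two-loop equations, so we apply it at $m_Z$. It is omitted in results labelled one-loop.

Let $\alpha_1=\frac53\alpha_Y$. For a vector $c=(c_1,c_2,c_3)$ define

$$F_c(\mu)=2\pi\sum_i\frac{c_i}{\alpha_i(\mu)},\qquad \rho_c=-\frac{dF_c}{dt},\qquad t=\ln\frac{\mu}{m_Z}.$$

Write $F_c^{SM}$ for the same function evolved in the SM alone. The SM holds below $m_{susy}$, so

$$F_c^{SM}(m_{susy})=F_c(M_X)+\int_{m_{susy}}^{M_X}\rho_c\,d\ln\mu .\tag{2}$$

For every $c$ used below, $F_c^{SM}$ is decreasing. **If $F_c(M_X)\ge0$ and $\rho_c\ge0$, then $m_{susy}$ cannot exceed the zero of $F_c^{SM}$.**

The general two-loop renormalization group equations (RGE) [10] give

$$\rho_c=\sum_ic_ib_i+\frac1{4\pi}\Big[\sum_{i,j}c_iB_{ij}\alpha_j-\sum_yN_y\,(q_a+q_b)\,\alpha_y\Big],\tag{3}$$

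$$B_{ij}=-\tfrac{34}{3}(C_i^A)^2\delta_{ij}+\sum_{\rm Weyl}T_i\big(2C_j+\tfrac{10}3C^A_i\delta_{ij}\big)+\sum_{\rm complex\ scalars}T_i\big(4C_j+\tfrac23C^A_i\delta_{ij}\big).$$

Here $T_i$ is the total Dynkin index of a field and $C_j$ is its Casimir, with $C_1=\frac35Y^2$. The last sum in (3) runs over Yukawa couplings $\alpha_y=y^2/4\pi$. Each joins two fermions $a,b$, and

$$q=c_1C_1+\tfrac13c_2C_2+\tfrac18c_3C_3 .$$

The multiplicity $N_y$ is 6 for a quark Yukawa coupling and 2 for a lepton one. It is $2C_j\dim R$ for the coupling of the $j$-th gaugino to a multiplet $R$, normalized so that $\alpha_y=\alpha_j$ in the supersymmetric limit. For the SM, and for the MSSM with its gaugino couplings absorbed, one has the standard matrices

$$B^{SM}=\begin{pmatrix}\frac{199}{50}&\frac{27}{10}&\frac{44}5\\[2pt] \frac9{10}&\frac{35}6&12\\[2pt] \frac{11}{10}&\frac92&-26\end{pmatrix},\qquad B^{N=1}=\begin{pmatrix}\frac{199}{25}&\frac{27}5&\frac{88}5\\[2pt] \frac95&25&24\\[2pt] \frac{11}5&9&14\end{pmatrix}.$$

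We call $w=c\cdot\Delta b$ the weight of a field. At one loop, $\rho_c$ is the total weight of the fields lighter than $\mu$. Table 1 lists the fields. They add up to $b^{N=1}=(\frac{33}5,1,-3)$ and $b^{N=2}=(\frac{66}5,10,6)$, as in [1,2].

| Field | $\Delta b$ | $w$ for $(5,-9,4)$ | $\sum_ic_i\Delta B_{ij}$ for $(5,-9,4)$ | $w$ for $(35,-27,-8)$ | $w$ for $(5,-3,-2)$ |
|---|---|---|---|---|---|
| SM | $(\frac{41}{10},-\frac{19}6,-7)$ | 21 | $(\frac{81}5,-21,-168)$ | 285 | 44 |
| gluino $\tilde g$ | $(0,0,2)$ | 8 | $(0,0,192)$ | −16 | −4 |
| wino $\tilde w$ | $(0,\frac43,0)$ | −12 | $(0,-192,0)$ | −36 | −4 |
| higgsinos $\tilde h$ | $(\frac25,\frac23,0)$ | −4 | $(-\frac95,-69,0)$ | −4 | 0 |
| $A$ | $(\frac1{10},\frac16,0)$ | −1 | $(-\frac95,-15,0)$ | −1 | 0 |
| $\tilde Q$ | $(\frac1{30},\frac12,\frac13)$ | −3 | $(-\frac35,-45,-40)$ | −15 | −2 |
| $\tilde U$ | $(\frac4{15},0,\frac16)$ | 2 | $(\frac{32}5,0,36)$ | 8 | 1 |
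| $\tilde D$ | $(\frac1{15},0,\frac16)$ | 1 | $(\frac45,0,20)$ | 1 | 0 |
| $\tilde L$ | $(\frac1{10},\frac16,0)$ | −1 | $(-\frac95,-15,0)$ | −1 | 0 |
| $\tilde E$ | $(\frac15,0,0)$ | 1 | $(\frac{36}5,0,0)$ | 7 | 1 |
| adjoint octet $O$ | $(0,0,3)$ | 12 | | −24 | −6 |
| adjoint triplet $T$ | $(0,2,0)$ | −18 | | −54 | −6 |
| mirror Higgs pair $H'$ | $(\frac35,1,0)$ | −6 | | −6 | 0 |

*Table 1. Sfermion entries are for one family. Each mirror multiplet $Q',U',D',L',E'$ has three times the one-loop entries of the corresponding sfermion. Blank entries are not needed.*

We take the $\overline{\rm MS}$ couplings at $m_Z=91.188$ GeV from [11]: $g_1=0.461228$, $g_2=0.65096$, $g_3=1.2123\pm0.0046$ and $y_t=0.967$. These give

$$\alpha_i^{-1}(m_Z)=(59.0716,\ 29.6552,\ 8.5505\pm0.065).$$

The error on $\alpha_3$ dominates. To two-loop order the SM solution is

$$F_c^{SM}=F_c(m_Z)-(c\cdot b)\,t-\frac1{4\pi}\Big[\sum_{i,j}c_iB^{SM}_{ij}I_j-\big(\tfrac{17}{10}c_1+\tfrac32c_2+2c_3\big)I_t\Big],\tag{4}$$

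$$I_j=-\frac{2\pi}{b_j}\ln\Big(1-\frac{b_j\alpha_j(m_Z)\,t}{2\pi}\Big),\qquad I_t=\int_0^t\alpha_t\,dt' .$$

The top coupling decreases with scale, so $0\le I_t\le0.0745\,t$. The other SM Yukawa couplings are negligible.

We first use canonical normalization and choose $c=(5,-9,4)$, dropping the subscript. This vector is orthogonal to both $(1,1,1)$ and $b^{N=2}$. Unification therefore forces $F=0$ throughout the $N=2$ range. At one loop $F^{SM}=393.72-21t$, which vanishes at

$$\Lambda_1=1.27\times10^{10}\ {\rm GeV}.$$

With the older inputs of [2] the zero is at $t=17.71$, which reproduces the bound found there.

At two loops, (1) and (4) give

$$F^{SM}=394.72-21t+\frac{-16.2I_1+21I_2+168I_3+3I_t}{4\pi}.$$

At $t=19.55$ we have $I_j=(0.3728,\,0.5692,\,1.1365)$, and the last term lies between 15.66 and 16.02. The zero thus lies between $t=19.54$ and $19.56$, at

$$\Lambda=(2.8\pm0.2)\times10^{10}\ {\rm GeV}.\tag{5}$$

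The quoted error comes from $\alpha_3(m_Z)$.

Eqn. (4) also gives $\alpha_i^{-1}(\Lambda)\simeq(46.2,\,39.25,\,30.6)$. Put all new states at $\Lambda$ and continue with $b^{N=2}$. Then $\alpha_2$ meets $\alpha_3$ at $M_X\simeq2.2\times10^{16}$ GeV, with $\alpha_X^{-1}\simeq17.6$. Since $F=0$, $\alpha_1$ meets them there too. The couplings therefore unify with superpartners six times heavier than the limit of [2].

We now show that superpartner thresholds cannot raise $m_{susy}$ above $\Lambda$. We assume the following.

(a) The $N=2$ partners share the mass $m_2$, no MSSM state is heavier than $m_2$, and $M_X\le2.4\times10^{18}$ GeV.

(b) In each family, $m_{\tilde Q}\ge m_{\tilde U},m_{\tilde D}$ and $m_{\tilde L}\ge m_{\tilde E}$. Alternatively, the sfermions within each $SU(5)$ multiplet are degenerate.

(c) The Yukawa interactions are those of the $R$-parity conserving MSSM among the fields present, and are perturbative, $\alpha_y\le\frac12$. Those of the first two families in the superpotential are neglected. The gaugino couplings may differ from the gauge couplings, as they do in a split spectrum.

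Suppose that $m_{susy}>\Lambda$, and consider any scale between $m_{susy}$ and $m_2$. By (b), the sfermions present have non-negative total weight. Leaving out the gluino for the moment, the one-loop part of $\rho$ is at least $21-12-4-1=4$.

In the two-loop part it suffices to use one-loop couplings. Below $m_2$ we have $b_2\le1$ and $b_3<0$, and (a) gives $\ln(\mu/\Lambda)\le18.3$. Hence $\alpha_2<1/35$ and $\alpha_3<1/30$. Adding every negative two-loop entry of Table 1 to the SM entry gives

$$\sum_{i,j}c_iB_{ij}\alpha_j\ \ge\ \tfrac{27}5\alpha_1-477\alpha_2-288\alpha_3\ >\ -23.3 .$$

For the Yukawa terms we need

$$q_Q=q_L=q_{\tilde h}=-\tfrac32,\quad q_U=2,\quad q_D=1,\quad q_E=3,\quad q_{\tilde g}=\tfrac32,\quad q_{\tilde w}=-6,\quad q_{\rm bino}=0 .$$

Only fermion pairs with $q_a+q_b>0$ lower $\rho$. There are three kinds.

1. The pairs $(Q,U)$, $(\tilde h,U)$, $(L,E)$ and $(\tilde h,E)$ in the top and tau interactions have $N_y(q_a+q_b)=3$ each, or 12 in all.
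2. The bino with $U,D,E$ gives $\frac{16}5+\frac25+\frac{18}5$ per family, or 21.6 in all.
3. The gluino with $U,D$ gives $28+20$ per family, or 144 in all.

The third kind lowers $\rho$ by at most $72/4\pi<6$. It occurs only when the gluino is present, and the gluino then adds its weight 8. Both can therefore be dropped from a lower bound. We obtain

$$\rho\ \ge\ 4-\frac{23.3+\frac12(12+21.6)}{4\pi}\ >\ 0.8 .\tag{6}$$

Above $m_2$ we have $\rho=0$. Eqn. (2) then gives $F^{SM}(m_{susy})\ge0$, which contradicts $m_{susy}>\Lambda$. So at two loops every spectrum obeying (a)–(c) satisfies

$$\boxed{\,m_{susy}\le\Lambda=(2.8\pm0.2)\times10^{10}\ {\rm GeV}\,}\tag{7}$$

and the solution found after (5) attains this bound.

Without (b), the sfermions lower the right side of (6) by at most 12. Let $r_1m_{susy}$ be the largest mass of a gauge-charged MSSM state. The SM value of $\rho$ above $\Lambda$ exceeds 20.4, so (2) gives $20.4\ln(m_{susy}/\Lambda)\le11.2\ln r_1$. For arbitrary sfermion masses the two-loop bound is thus $m_{susy}\le\Lambda\,r_1^{0.55}$.

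At one loop we can constrain more than the lightest state. The weights of all fields sum to zero, so $M_X$ drops out of the condition $F(M_X)=0$, which becomes

$$\frac{m_{\tilde w}^{12}m_{\tilde h}^4m_A}{m_{\tilde g}^8}\cdot\frac{m_T^{18}m_{H'}^6}{m_O^{12}}\prod_{\rm families}\frac{m_{\tilde Q}^3m_{\tilde L}}{m_{\tilde U}^2m_{\tilde D}m_{\tilde E}}\left(\frac{m_{Q'}^3m_{L'}}{m_{U'}^2m_{D'}m_{E'}}\right)^{3}=\Lambda_1^{21}.\tag{8}$$

Under (a) and (b) the second factor is $m_2^{12}$, the product is at least one, and $m_{\tilde g}\le m_2$. Hence

$$\big(m_{\tilde w}^{12}\,m_{\tilde h}^4\,m_A\,m_2^4\big)^{1/21}\le\Lambda_1 .\tag{9}$$

Eqn. (8) also reproduces the three examples of [2], as factors $10^{-4/21}$, $10^{8/21}$ and $10^{-12/21}$. The only one that raises the bound has the gluino above $m_2$.

We turn to the thresholds of the $N=2$ partners, working at one loop. Let these fields be at least as heavy as all MSSM states. Suppose that (b) holds for both sfermions and mirrors, and that $m_O\le m_T$. Then $\rho\ge12-6-6=0$ while the $N=2$ thresholds are crossed, and $m_{susy}\le\Lambda_1$ however wide the splitting is.

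Now drop (b) and the condition $m_O\le m_T$, and let the $N=2$ masses span a factor $r_2$. While the MSSM thresholds are crossed, $\rho\ge21-17-12=-8$. Between the two groups of thresholds $\rho=12$. While the $N=2$ thresholds are crossed, $\rho\ge12-18-6-36=-48$. Eqn. (2) gives

$$m_{susy}\le\Lambda_1\,r_1^{8/21}\,r_2^{16/7}.\tag{10}$$

To reach equality, make the two mass ranges adjacent. In each range put the fields of negative weight at the bottom and the others at the top. It remains to check that $\alpha_2$ meets $\alpha_3$ above the last threshold. In the SM,

$$2\pi(\alpha_2^{-1}-\alpha_3^{-1})=132.6-\tfrac{23}6\,t,\tag{11}$$

and in the two ranges $b_2-b_3$ equals 7 and 10. So (10) is attained whenever $8.5\ln r_1+18.8\ln r_2\le60.7$. These thresholds can matter much more than was anticipated in [2]: one decade of splitting raises the bound by a factor of 190.

The growth with $r_1$ and $r_2$ does stop. Take $c=(35,-27,-8)$, for which $F_c(M_X)=0$ and $F_c^{SM}=7529.8-285t$. By Table 1, $\rho_c\ge285-57-48>0$ across the MSSM thresholds. Across the $N=2$ thresholds and above them, $\rho_c\ge228-84-144=0$. Therefore, for any splittings,

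$$m_{susy}\le2.7\times10^{13}\ {\rm GeV}.\tag{12}$$

Equality holds when $U',D',E'$ lie at $M_X$ and all other new fields lie at $m_{susy}$. In that case $\rho_c=0$ and $b_2-b_3=7$, and (11) gives $M_X=2.4\times10^{15}$ GeV.

Exotic matter can be treated in the same way. At one loop, a field of non-negative weight only increases $\rho_c$. If it is lighter than $m_{susy}$, it makes $F_c(m_{susy})\le F_c^{SM}(m_{susy})$, which also favours the bound. For $c=(5,-9,4)$ all $SU(2)$ singlets have non-negative weight, and degenerate complete $SU(5)$ multiplets have weight zero. Any number of these, at any masses, leave (9) and (10) valid.

Extra doublets have negative weight for that vector, so for them we use $c=(5,-3,-2)$, the combination of [5]. A field now has non-negative weight if $12Y^2\ge4C_2+C_3$. This covers vector-like copies of $L,D,U,E$, and in particular any number of Higgs doublets and colour triplets. The negative weights in Table 1, mirrors included, total $-8-6-12-18=-44$. This exactly cancels the SM entry, so $\rho_c\ge0$ for every ordering of the masses. Since $F_c^{SM}=1189.3-44t$, the argument of (2) gives

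$$\min\big(m_{\tilde g},m_{\tilde w},m_{\tilde Q},m_O,m_T,m_{Q'}\big)\le5.0\times10^{13}\ {\rm GeV}.\tag{13}$$

This one-loop bound is attained by putting these six kinds of field at the bound and all others at $M_X$. Then $b_2-b_3=25/6$, and (11) gives $M_X\simeq5\times10^{16}$ GeV.

String unification may give $\alpha_Y^{-1}(M_X)=\kappa\,\alpha_X^{-1}$ with $\kappa\ne5/3$. This adds $2\pi c_1(\frac35\kappa-1)/\alpha_X$ to $F_c(M_X)$. Every vector in this letter has $c_1>0$, so all our upper bounds remain valid for every $\kappa\ge5/3$. This includes the value $17/3$ considered in [1,2].

A much stronger bound follows if the Higgs sector is made smaller. Refs. [1,2] give each Higgs doublet its own mirror. The two MSSM doublets are conjugate, however, and can form one hypermultiplet by themselves [12,13]. The theory below $m_2$ is still the MSSM. Above $m_2$ the pair $H'$ is absent, and

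$$b^{N=2}=(\tfrac{63}5,\,9,\,6).$$

The differences of these coefficients are those of the adjoint model of Bachas, Fabre and Yanagida [14], who fixed $m_{susy}$ near 1 TeV. We leave it free. As in the main result of [2], we assume common masses $m_{susy}\le m_2$ and unification at a finite coupling $\alpha_X$. No limit on $M_X$ is needed.

Choose $c=(35,-81,48)$. It is orthogonal to the new $b^{N=2}$, and its entries sum to 2. Hence $\rho_c=0$ above $m_2$, and $F_c(M_X)=4\pi/\alpha_X>0$. Eqns. (1) and (4) give

$$F_c^{SM}=479.6-64t+\frac{-119.2I_1+162I_2+1912I_3+34I_t}{4\pi}.$$

At $t=9.24$ we have $I_j=(0.1650,\,0.2894,\,0.7093)$, and the last term lies between 110.0 and 112.0. The zero $\Lambda'$ therefore lies between $t=9.20$ and $9.244$. There $\alpha_i^{-1}\simeq(53.1,\,34.3,\,18.8)$, to the accuracy needed in a two-loop term.

In the MSSM, (3) reads

$$\rho_c=6-\frac{P}{4\pi}+\frac{112\alpha_t+196\alpha_b+36\alpha_\tau}{4\pi},\qquad P=1404\alpha_2+656\alpha_3-238.4\alpha_1 .$$

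The Yukawa terms are non-negative for every $\tan\beta$. At $\Lambda'$ we find $P\simeq71.3$, which is less than $24\pi=75.4$. In the SM each term of $P$ decreases with scale. In the MSSM,

$$2\pi\frac{dP}{dt}=1404\alpha_2^2-1968\alpha_3^2-1573\alpha_1^2<0 .$$

The sign follows from $\alpha_2\le\alpha_3$, which holds below $M_X$ because $b_2>b_3$ in all three ranges.

If $m_{susy}\ge\Lambda'$, it follows that $\rho_c>0$ throughout the MSSM range. The right side of (2) is then positive and the left side is not, which is a contradiction. With one Higgs hypermultiplet we therefore have, at two loops,

$$\boxed{\,m_{susy}<9.4\times10^{5}\ {\rm GeV}\,}\tag{14}$$

for the central value of $\alpha_3(m_Z)$. One standard deviation in $\alpha_3(m_Z)$ changes this by a factor of 1.4. We do not claim that (14) is attained.

Unlike (7), this bound is sensitive to gaugino splitting. The dependence follows at one loop from $c=(55,-129,78)$, which is orthogonal to both $b^{N=1}$ and the new $b^{N=2}$. Here $F_c(m_Z)=567.7$ and $F_c(M_X)=8\pi/\alpha_X$. With a common sfermion mass $m_{\tilde f}$, the steps that led to (8) give

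$$\left(\frac{m_{\tilde w}^{43}\,m_{\tilde h}^{16}\,m_A^4}{m_{\tilde g}^{39}\,m_{\tilde f}^2}\right)^{1/22}=5.8\times10^4\ {\rm GeV}\times e^{-\pi/(11\alpha_X)} .\tag{15}$$

A gluino twice as heavy as the other superpartners thus raises their mass by a factor of 3.4. The prefactor in (15) receives a large two-loop correction, so (14) is the bound to quote.

Two limitations should be stated. (i) Like [1,2], we take the symmetry breaking chain as given, with exact $N=2$ supersymmetry above the last threshold. We supply no mechanism for removing the mirror families. When we call a bound attained, we mean only that the RGE have a unifying solution at that value. (ii) We have imposed exact unification. A threshold correction at $M_X$ enters (2) only through $F_c(M_X)$. For example, $F(M_X)=-\epsilon<0$ raises (7) by at most a factor $e^{\epsilon/20.4}$.

In conclusion, the best possible two-loop bound for the model of [1,2] is $2.8\times10^{10}$ GeV. It is six times the earlier value, and it holds for every split spectrum obeying (a)–(c). Eqns. (10), (12) and (13) give sharp one-loop bounds in the presence of heavy thresholds and of a wide class of exotic matter, which [2] left open. With the smallest $N=2$ Higgs sector, and otherwise the same assumptions as [2], the superpartners must lie below about one PeV. This is more than three orders of magnitude below the earlier limit.
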